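\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\id}{inj.dim}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ul}[1]{\underline{#1}}
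\newcommand{\perpE}{{}^{\perp}E}

\begin{document}
\title[Frobenius categories via factorization]{Frobenius categories, Gorenstein algebras and a factorization property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyama, Kalck, Wemyss and Yang that a Frobenius category with a noncommutative resolution is, up to direct summands, the category of Gorenstein projective modules over an Iwanaga--Gorenstein ring. We deduce it from a factorization property of morphisms, which is proved by induction using one commutative diagram. The argument also gives a version of the theorem with no noetherian hypothesis.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The motivation for this note is the Morita type theorem of Iyama, Kalck, Wemyss and Yang \cite[1.1=2.7]{IKWY}, which is the algebraic basis for their description of the special Cohen--Macaulay modules over a rational surface singularity. Our aim is to prove that theorem in a more elementary way. It reads as follows (see \S\ref{s:embed} for the definitions).

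\begin{thm}[=\ref{main}]\label{main intro}
Suppose that $\ce$ is a Frobenius category, and that $P,M\in\ce$ are such that $\proj\ce=\add P$ and the ring $A:=\End_\ce(P\oplus M)$ is noetherian of global dimension $n$. Put $E:=\End_\ce(P)$.\\
\textnormal{(1)} The ring $E$ is noetherian, with $\id{}_EE\leq n$ and $\id E_E\leq n$.\\
\textnormal{(2)} The functor $\Hom_\ce(P,-)\colon\ce\to\GP(E)$ and the induced triangle functor
\[
\ul{\ce}\longrightarrow\ul{\GP}(E)\simeq\Dsg(E)
\]
are equivalences up to direct summands. Both are equivalences when $\ce$ is idempotent complete, and the second is an equivalence when $\ul{\ce}$ is idempotent complete.\\
\textnormal{(3)} $\ul{\ce}=\thick_{\ul{\ce}}(M)$.
\end{thm}

That $\Hom_\ce(P,-)$ is an embedding is standard \cite[4.2]{C}, and the substance of the theorem is that every $X\in\GP(E)$ is reached. In \cite[\S2.1]{IKWY} this is shown by enlarging a finite resolution of $X$ until it lifts to a complex in $\ce$, checking that the dual of this complex is exact, and then converting the complex into a splice of conflations by repeated use of a criterion from \cite{Kalck}. A second argument \cite[\S2.2]{IKWY}, which gives the stable assertions only, rests on equivalences of Verdier quotients from \cite{KV,KY}. Enomoto \cite{En} later proved results of this kind for more general exact categories, using cotilting subcategories, higher kernels and Auslander--Buchweitz approximations.

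We need none of these tools. The module $X$ is a summand of an object of the image exactly when $1_X$ factors through such an object, and the point is that asking the same question of \emph{all} morphisms out of $X$ gives a statement which can be proved by a direct induction. Let $e\in A$ be the idempotent given by $P$, so that $eAe=E$.

\begin{prop}[see \ref{key}]\label{key intro}
If $N$ is an $A$-module of finite projective dimension and $X\in\GP(E)$, then every homomorphism $X\to eN$ factors through $\Hom_\ce(P,C)$ for some object $C$ of $\thick_{\ul{\ce}}(M)$.
\end{prop}

The inductive step forms one mapping cone. No resolution is lifted to $\ce$, and no direct summands have to be tracked. Taking the homomorphism to be an identity gives the density in \ref{main intro}(2) and the generation in \ref{main intro}(3) simultaneously. Since $N$ need not be finitely generated, the core of the theorem turns out to be independent of the noetherian hypothesis.

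\begin{cor}[=\ref{general}]\label{general intro}
In \ref{main intro}, assume of $A$ only that its left global dimension is at most $n$. Then $\id{}_EE\leq n$, the functor $\Hom_\ce(P,-)\colon\ce\to\perpE$ is an equivalence up to direct summands, and $\ul{\ce}=\thick_{\ul{\ce}}(M)$.
\end{cor}

Here $\perpE$ is the analogue of $\GP(E)$ for an arbitrary ring (\ref{def perp}).

Some ingredients are not new. Writing an $E$-module $X$ as $e(Ae\otimes_EX)$, and using this to bound the injective dimension of $E$, is taken from \cite{IKWY}, whose strategy is based on \cite[2.2(a)]{AIR}. Pushing out along an embedding into an injective object is also the inductive step in the construction of Auslander--Buchweitz approximations \cite{AB}. The idea of factoring a morphism through an object built from finitely many cones is familiar from the theory of compact objects, as in \cite[\S2]{N}.

\medskip
\noindent\emph{Conventions and notations.} As in \cite{IKWY}, modules are left modules, and $fg$ means $f$ followed by $g$. Noetherian means noetherian on both sides; for such rings the left and right global dimensions agree \cite{A}. We write $\fmod E$ and $\proj E$ for the finitely generated, and the finitely generated projective, $E$-modules. The admissible exact sequences of $\ce$ are called conflations, $\proj\ce$ consists of the projective (equivalently, injective) objects, and $\ul{\ce}$ is the stable category. The summands of finite sums of copies of $P$ form $\add P$, and $\thick_{\ul{\ce}}(M)$ is the thick subcategory of $\ul{\ce}$ generated by $M$. A functor is an \emph{equivalence up to direct summands} if it is fully faithful and each object of the target is a direct summand of an object of the image.

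\section{The Morita type theorem via factorization}

Throughout, $\ce$ is a Frobenius category with $\proj\ce=\add P$, and $M$ is any object of $\ce$. We set
\[
T:=P\oplus M,\qquad A:=\End_\ce(T),\qquad E:=\End_\ce(P),\qquad F:=\Hom_\ce(P,-).
\]
The idempotent $e\in A$ given by $P$ satisfies $eAe=E$ and $eA=FT$. We write $\ct$ for the class of objects of $\ce$ which lie in $\thick_{\ul{\ce}}(M)$; it contains $T^s$ for all $s\geq0$. Nothing is assumed about $A$ unless stated.

\subsection{Frobenius categories inside module categories}\label{s:embed}

We first recall how cones are formed in $\ul{\ce}$ (see \cite[I.2]{H} and \cite[2.12]{Bu}). Given $f\colon Z\to Y$ in $\ce$, choose an inflation $j\colon Z\to I$ with $I\in\add P$. The pushout $C$ of $f$ and $j$ sits in a conflation
\begin{equation}\label{cone}
0\to Z\xrightarrow{(f\ \ j)}Y\oplus I\to C\to0,
\end{equation}
and $C$ is a cone of $f$ in $\ul{\ce}$. In particular $C\in\ct$ whenever $Y,Z\in\ct$. Recall also that an exact functor between Frobenius categories which preserves projective objects induces a triangle functor on stable categories \cite[I.2]{H}.

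\begin{defin}\label{def perp}
Let $\perpE$ be the category of those $E$-modules $X$ which have a resolution by finitely generated projective modules and satisfy $\Ext^i_E(X,E)=0$ for all $i>0$.
\end{defin}

\begin{remark}\label{Buchweitz}
Suppose that $E$ is \emph{Iwanaga--Gorenstein}, that is, noetherian and of finite injective dimension over itself on each side. Then $\perpE$ is by definition the category $\GP(E)$ of \emph{Gorenstein projective} modules. By \cite[4.4.1]{Buch} it is a Frobenius category with projective objects $\proj E$, and $\ul{\GP}(E)$ is triangle equivalent to $\Dsg(E):=\mathrm{D^b}(\fmod E)/\mathrm{K^b}(\proj E)$. As in \cite{IKWY}, we quote this classical fact. It serves only to identify the target of the stable functor in \ref{main}(2).
\end{remark}

The next lemma is well known (e.g.\ \cite[4.2]{C}, \cite[2.1]{En}), and we prove it to keep the argument self-contained.

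\begin{lemma}\label{embed}
The functor $F$ is exact and fully faithful, and takes values in $\perpE$.
\end{lemma}
\begin{proof}
Exactness holds because $P$ is projective. For $P'\in\add P$ we have $FP'\in\proj E$, and $F\colon\Hom_\ce(P',Z)\to\Hom_E(FP',FZ)$ is bijective for all $Z\in\ce$, since both claims are clear for $P'=P$. Given $Y\in\ce$, splice conflations to obtain a resolution $P_\bullet\to Y$ with terms in $\add P$. Then $FP_\bullet$ resolves $FY$ by finitely generated projectives, so
\[
H^i\Hom_\ce(P_\bullet,Z)\cong\Ext^i_E(FY,FZ).
\]
For $i=0$ this says that $F\colon\Hom_\ce(Y,Z)\to\Hom_E(FY,FZ)$ is bijective. For $i>0$ and $Z=P$ the left side vanishes, because $P$ is injective.
\end{proof}

\subsection{Factoring morphisms through cones}

The following is the key step.

\begin{prop}\label{key}
Let $N$ be any $A$-module with $\pd_AN\leq d<\infty$. Then\\
\textnormal{(1)} $\Ext^i_E(eN,E)=0$ for all $i>d$.\\
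\textnormal{(2)} Every homomorphism $\varphi\colon X\to eN$ with $X\in\perpE$ factors through $FC$ for some $C\in\ct$.
\end{prop}
\begin{proof}
Choose an exact sequence $0\to N'\to A^{(J)}\to N\to0$, where $J$ is a set. Multiplying by $e$ gives an exact sequence of $E$-modules
\begin{equation}\label{presentation}
0\to eN'\to(FT)^{(J)}\to eN\to0.
\end{equation}
It splits if $d=0$, whilst $\pd_AN'\leq d-1$ if $d>0$. We argue by induction on $d$.

(1) This is immediate from \eqref{presentation}, since $\Ext^i_E((FT)^{(J)},E)=0$ for $i>0$ by \ref{embed}.

(2) If $d=0$ then $\varphi$ lifts to $(FT)^{(J)}$. As $X$ is finitely generated, the lift lands in a finite subsum $F(T^s)$, and we take $C=T^s$.

Let $d>0$. The first step of a resolution of $X$ is an exact sequence $0\to X'\to Q\to X\to0$ with $Q\in\proj E$ and $X'\in\perpE$. Lift $\varphi$ to $\psi\colon Q\to(FT)^{(J)}$. By induction, the restriction $X'\to eN'$ of $\psi$ factors as
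\[
X'\xrightarrow{\alpha}FZ\xrightarrow{\beta}eN'\qquad\text{with }Z\in\ct.
\]
Since $Q$ and $FZ$ are finitely generated, the images of $\psi$ and $\beta$ lie in a finite subsum $FY\subseteq(FT)^{(J)}$, where $Y=T^s$. By \ref{embed}, $\beta$ viewed as a map to $FY$ equals $Ff$ for some $f\colon Z\to Y$. Form the cone $C\in\ct$ of $f$ as in \eqref{cone}. Because $FI\in\proj E$ we have $\Ext^1_E(X,FI)=0$, so $\alpha(Fj)\colon X'\to FI$ extends to some $\gamma\colon Q\to FI$. Thus both left hand squares commute in the following diagram with exact rows.
\[
\xymatrix@C=3.2em{
0\ar[r]&X'\ar[r]\ar[d]_{\alpha}&Q\ar[r]\ar[d]^{(\psi\ \ \gamma)}&X\ar[r]\ar@{-->}[d]&0\\
0\ar[r]&FZ\ar[r]^-{(Ff\ \ Fj)}\ar[d]_{\beta}&FY\oplus FI\ar[r]\ar[d]^{\binom{\mathrm{incl}}{0}}&FC\ar[r]\ar@{-->}[d]&0\\
0\ar[r]&eN'\ar[r]&(FT)^{(J)}\ar[r]&eN\ar[r]&0
}
\]
The middle column composes to $\psi$, so the induced maps $X\to FC\to eN$ compose to $\varphi$.
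\end{proof}

\begin{cor}\label{general}
Suppose that $A$ has left global dimension at most $n$. Then\\
\textnormal{(1)} $\id{}_EE\leq n$.\\
\textnormal{(2)} $F\colon\ce\to\perpE$ is an equivalence up to direct summands.\\
\textnormal{(3)} $\ul{\ce}=\thick_{\ul{\ce}}(M)$.
\end{cor}
\begin{proof}
Every $E$-module $X$ is isomorphic to $eN$ for $N=Ae\otimes_EX$, so (1) follows from \ref{key}(1). If $X\in\perpE$, then \ref{key}(2) with $\varphi=1_X$ shows that $X$ is a direct summand of $FC$ for some $C\in\ct$. Together with \ref{embed}, this proves (2). When $X=FZ$ with $Z\in\ce$, full faithfulness makes $Z$ a retract of $C$. Hence $Z$ is a direct summand of $C$ in the triangulated category $\ul{\ce}$, which proves (3).
\end{proof}

\subsection{The noetherian case}

The theorem of \cite{IKWY} is now a formal consequence.

\begin{thm}\label{main}
Suppose that $A$ is noetherian of global dimension $n$.\\
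\textnormal{(1)} The ring $E$ is noetherian, with $\id{}_EE\leq n$ and $\id E_E\leq n$.\\
\textnormal{(2)} The functor $F\colon\ce\to\GP(E)$ and the induced triangle functor $\ul{F}\colon\ul{\ce}\to\ul{\GP}(E)\simeq\Dsg(E)$ are equivalences up to direct summands. Both are equivalences when $\ce$ is idempotent complete, and $\ul{F}$ is an equivalence when $\ul{\ce}$ is idempotent complete.\\
\textnormal{(3)} $\ul{\ce}=\thick_{\ul{\ce}}(M)$.
\end{thm}
\begin{proof}
(1) Each left ideal $L$ of $E$ is recovered from the left ideal $AL$ of $A$ as $L=e(AL)$, so $E$ is left noetherian. Further $\id{}_EE\leq n$ by \ref{general}(1). Passing to the Frobenius category $\ce^{\op}$ replaces $A$ and $E$ by their opposite rings, and so gives the assertions on the right.

(2) By (1) we have $\perpE=\GP(E)$, so $F$ is an equivalence up to direct summands by \ref{general}(2). It is exact and preserves projectives, so it induces a full triangle functor $\ul{F}$, which is again dense up to direct summands. If $Fg$ factors through an object of $\proj E$, then it factors through some $E^r=F(P^r)$, and so $g$ factors through $P^r$ by \ref{embed}. Hence $\ul{F}$ is faithful. The equivalence $\ul{\GP}(E)\simeq\Dsg(E)$ is \ref{Buchweitz}.

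Finally, let $G$ be an equivalence up to direct summands with idempotent complete source. A summand of $GC$ is given by an idempotent $G\varepsilon$, and splitting the idempotent $\varepsilon$ produces a preimage of that summand. So $G$ is an equivalence. Apply this to $G=F$ or $G=\ul{F}$, and note that $\ul{F}$ is dense whenever $F$ is.

(3) This is \ref{general}(3).
\end{proof}

\section{An example}

We finish by illustrating \ref{general} in a situation not covered by \ref{main}. Let $K$ be a field, and let $R$ be any $K$-algebra of finite left global dimension $d$, for instance a free algebra on two generators. Write $R[\delta]:=R[t]/(t^2)$, and let $\ce$ be the category of $R[\delta]$-modules which are finitely generated projective over $R$. This is a Frobenius category with $\proj\ce=\add R[\delta]$, and $\ul{\ce}$ is the homotopy category of finitely generated projective differential $R$-modules.

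Take $P=R[\delta]$ and $M=R$, with $\delta$ acting on $M$ by zero. Then $A=R\otimes_KB$, where $B=\End_{K[\delta]}(K[\delta]\oplus K)$ is the Auslander algebra of $K[\delta]$. Since $B$ has global dimension two and $B/\rad B=K\times K$, it has a projective bimodule resolution of length two. Tensoring this over $B$ with an $A$-module $N$ resolves $N$ by modules in $\add(A\otimes_RN)$, and these have projective dimension at most $d$. Thus $A$ has left global dimension at most $d+2$, and \ref{general} shows that $\ul{\ce}=\thick_{\ul{\ce}}(R)$, whether or not $R$ is noetherian.

\end{document}
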